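\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}
\title[Critical oscillation and optimal weights]{Time fractional equations with coefficients measurable in time: the critical oscillation and the optimal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

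\begin{abstract}
We study weighted mixed-norm estimates for nondivergence form equations with a time derivative of order $\alpha\in(0,2)$, whose leading coefficients are measurable in time and have small mean oscillations in space. We show that the estimates hold when the coefficients vary in time by a factor less than a critical number $\Theta(\alpha)$, and can fail when the factor equals $\Theta(\alpha)$. This number depends only on $\alpha$ and is infinite exactly when $\alpha\le1$. We also identify the admissible product weights: they are the one-sided Muckenhoupt weights in time and the local Muckenhoupt weights in space.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
-\partial_t^\alpha u+a^{ij}(t,x)D_{ij}u+b^i(t,x)D_iu+c(t,x)u=f
\end{equation}
in $\bR^d_T=(0,T)\times\bR^d$ with zero initial data, where $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,2)$. We ask when the estimate
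\begin{equation}\label{est}
\|\partial_t^\alpha u\|_{p,q,w}+\|u\|_{p,q,w}+\|Du\|_{p,q,w}+\|D^2u\|_{p,q,w}\le N\|f\|_{p,q,w}
\end{equation}
holds if the $a^{ij}$ have no regularity in $t$. The norm is that of $L_p(L_q)$ with a weight $w=w_1(t)w_2(x)$.

For $\alpha=1$, coefficients measurable in $t$ and with small mean oscillations in $x$ go back to Krylov \cite{Kr}. Dong and Kim treated this class for $\alpha<1$ in unweighted $L_p$ spaces \cite{DK19}. In \cite{DK21}, which is our starting point, they proved \eqref{est} and solvability for $\alpha\le1$, $w_1\in A_p$, and $w_2\in A_q$. In the same range of orders and weights, they later allowed measurable dependence on one spatial variable as well \cite{DK23}. More recently, Dong and Ryu \cite{DR} considered operators that are non-local in space, and Choi and Ryu \cite{CR} obtained estimates in Zygmund spaces for $\alpha<1$.

For $\alpha\in(1,2)$, the results known to us require regularity in time. Kim, Kim, and Lim \cite{KKL} assumed that the $a^{ij}$ are piecewise continuous in $t$ and uniformly continuous in $x$; see \cite{HKP,Pa} for weighted estimates in this direction. Dong and Liu \cite{DL} proved \eqref{est} with Muckenhoupt weights when the $a^{ij}$ have small mean oscillations in $(t,x)$. They pointed out that the method of \cite{DK19} breaks down for $\alpha>1$, because the integral of $|u|^{p-2}u\,\partial_t^\alpha u$ need not be nonnegative.

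It is thus natural to ask whether the theorem of \cite{DK21} holds for all $\alpha\in(0,2)$, and whether its weights are the right ones. We answer both questions. For every $\alpha>1$ the unrestricted statement is false, even for $-\partial_t^\alpha+a(t)\Delta$. What decides the matter is the factor $\theta$ by which the coefficients vary in time. There is a number $\Theta(\alpha)$, independent of $d,p,q$, and $w$, such that \eqref{est} and solvability hold for $\theta<\Theta(\alpha)$, while \eqref{est} can fail for $\theta=\Theta(\alpha)$. We have $\Theta(\alpha)=\infty$ for $\alpha\le1$, and
\[
\lim_{\alpha\downarrow1}(\alpha-1)\log\Theta(\alpha)=\log2,\qquad \Theta(\alpha)-1\asymp2-\alpha\quad\text{as }\alpha\uparrow2.
\]
As for the weights, it suffices that $w_1$ belong to Sawyer's class $A_p^-$ \cite{Sa} and $w_2$ to Rychkov's class $A_q^{\loc}$ \cite{Ry}. Both conditions are necessary, already for $-\partial_t^\alpha+\Delta$. Our main theorem therefore contains that of \cite{DK21} and the whole-space nondivergence theorem of \cite{DL}, and it is stronger than these for every $\alpha$. One-sided weights were used for autonomous problems by Chill and Kr\'ol \cite{CK}. We do not obtain a closed formula for $\Theta(\alpha)$ when $\alpha>1$, and we do not treat the spatially measurable coefficients of \cite{DK23}.

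The proof starts from the scalar equation $\partial_t^\alpha y+m(t)y=0$. If it has no nonzero bounded solution on the line for any $1\le m\le\theta$, then its Green functions decay at an integrable rate. This is in the spirit of Jaffard's theorem on inverses of localized matrices \cite{Ja}. For $\alpha\le1$ the decay follows from comparison with the Mittag-Leffler kernel, a device also used in \cite{CR}. The decay gives kernel bounds, and hence mean oscillation estimates, for coefficients depending only on $t$. We then freeze the coefficients as in \cite{Kr,DK21}. To reach one-sided weights, we convert the oscillation estimate in $(t,x)$ into one in $t$ alone that involves only the past. The counterexample rests on parametric resonance at a sequence of frequencies, as in the work of Colombini, De Giorgi, and Spagnolo \cite{CDS} on the wave equation.

The results are stated in Section \ref{sec2}. Section \ref{sec3} deals with the scalar equation and the size of $\Theta(\alpha)$. The mean oscillation estimates are derived in Section \ref{sec4} and applied in Section \ref{sec5} to prove the main theorem. Section \ref{sec6} shows that its hypotheses are necessary.

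\section{Notation and main results}\label{sec2}

We write $(V)_E=\fint_EV$, $\osc(V;E)=(|V-(V)_E|)_E$, and
\[
Q_r(t,x)=(t-r^{2/\alpha},t)\times B_r(x).
\]
The uncentered Hardy--Littlewood operators in $t$ and in $x$ are $M_t$ and $M_x$. The strong maximal operator $\cM$ is taken over products of an interval and a ball, so that $\cM\le M_tM_x$. We also use
\[
M^-F(t)=\sup_{h>0}\fint_{t-h}^t|F|,\qquad M^+F(t)=\sup_{h>0}\fint_t^{t+h}|F|.
\]

A weight is a positive, locally integrable function. Given $p,q\in(1,\infty)$ and weights $w_1$ on $(0,T)$ and $w_2$ on $\bR^d$, put $\sigma_1=w_1^{1-p'}$, $\sigma_2=w_2^{1-q'}$, and
\[
[w_1]_{A_p^-}=\sup_{0<r<s<t<T}\frac1{(t-r)^p}\int_s^tw_1\Big(\int_r^s\sigma_1\Big)^{p-1},\qquad
[w_2]_{A_q^{\loc}}=\sup_C\,(w_2)_C(\sigma_2)_C^{q-1},
\]
where $C$ ranges over the cubes of side at most $1$. The classes $A_p^-$ and $A_q^{\loc}$ consist of the weights for which these quantities are finite. If $w_1\in A_p^-$, then $w_1\in L_1(\varepsilon,T)$ and $\sigma_1\in L_1(0,T-\varepsilon)$ for every $\varepsilon>0$. The norm of $L_{p,q,w}(\bR^d_T)$ is
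\[
\|f\|_{p,q,w}=\Big(\int_0^T\Big(\int_{\bR^d}|f|^qw_2\,dx\Big)^{p/q}w_1\,dt\Big)^{1/p}.
\]

Let $\cD=C_0^\infty((0,T]\times\bR^d)$, with functions extended by zero to $t\le0$. For $u\in\cD$ we set
\[
I^\alpha u(t)=\frac1{\Gamma(\alpha)}\int_{-\infty}^t(t-s)^{\alpha-1}u(s)\,ds,\qquad\partial_t^\alpha u=I^{2-\alpha}\partial_t^2u,
\]
so that $u=I^\alpha\partial_t^\alpha u$. The same formulas are used on $C_0^\infty(\bR)$, where $\partial_t^\alpha$ has the symbol $(i\tau)^\alpha$. The space $\bH^{\alpha,2}_{p,q,w,0}(\bR^d_T)$ is the completion of $\cD$ in the norm on the left-hand side of \eqref{est}. For Muckenhoupt weights it is the space of \cite{DK21,DL}, as one sees by translating and mollifying in $t$.

Let $E_{\alpha,\beta}$ be the Mittag-Leffler function and
\[
g(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)\chi_{t>0}.
\]
This is the integrable fundamental solution of $\partial_t^\alpha+1$; its Fourier transform is $(1+(i\tau)^\alpha)^{-1}$. For real $m\in L_\infty(\bR)$, a real $y\in L_\infty(\bR)$ is called a \emph{bounded solution} of
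\begin{equation}\label{ode}
\partial_t^\alpha y+m(t)y=0\quad\text{in }\bR
\end{equation}
if $y=g*((1-m)y)$. We put $\Theta(\alpha)=\infty$ for $\alpha\le1$. For $\alpha\in(1,2)$ we put
\[
\Theta(\alpha)=\inf\{\theta\ge1:\ \text{\eqref{ode} has a nonzero bounded solution for some }1\le m\le\theta\}.
\]

All coefficients are real and measurable. The matrix $a=(a^{ij})$ is symmetric, and for some $\delta\in(0,1)$ and $K_0>0$,
\begin{equation}\label{ell}
\delta|\xi|^2\le a^{ij}\xi_i\xi_j\le\delta^{-1}|\xi|^2,\qquad|b^i|\le K_0,\qquad|c|\le K_0.
\end{equation}
For $\theta\ge1$, let $\cA(\delta,\theta)$ be the set of measurable symmetric matrices $\bar a=\bar a(t)$ that satisfy the first condition in \eqref{ell} and
\[
\bar a^{ij}(t)\xi_i\xi_j\le\theta\,\bar a^{ij}(s)\xi_i\xi_j\quad\text{for all }s,t\in\bR,\ \xi\in\bR^d.
\]

\begin{assumption}[$\gamma_0,\theta$]\label{ass}
For some $R_0\in(0,1]$, to every cylinder $Q=Q_r(t_0,x_0)$ with $r\le R_0$ there corresponds $\bar a\in\cA(\delta,\theta)$ with $(|a-\bar a|)_Q\le\gamma_0$.
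\end{assumption}

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$, $1\le\theta<\Theta(\alpha)$, $T\in(0,\infty)$, $p,q\in(1,\infty)$, $K_1\ge1$, and
\[
[w_1]_{A_p^-}\le K_1,\qquad[w_2]_{A_q^{\loc}}\le K_1.
\]
There is $\gamma_0=\gamma_0(d,\delta,\alpha,\theta,p,q,K_1)>0$ with the following property. If Assumption \ref{ass} $(\gamma_0,\theta)$ holds, then for each $f\in L_{p,q,w}(\bR^d_T)$ equation \eqref{eq} has exactly one solution $u\in\bH^{\alpha,2}_{p,q,w,0}(\bR^d_T)$. It satisfies \eqref{est} with $N=N(d,\delta,\alpha,\theta,p,q,K_1,K_0,R_0,T)$.
\end{theorem}

The hypotheses on $\theta$, $w_1$, and $w_2$ cannot be weakened.

\begin{theorem}\label{sharp}
Let $d\ge1$, $T\in(0,\infty)$, and $p,q\in(1,\infty)$.

{\rm(i)} Let $\alpha\in(1,2)$, $w_1\in A_p^-$, and $w_2\in A_q^{\loc}$. There are a measurable $a:\bR\to[1,\Theta(\alpha)]$ and $u_n\in\cD$ such that
\[
\|D^2u_n\|_{p,q,w}=1,\qquad\|-\partial_t^\alpha u_n+a(t)\Delta u_n\|_{p,q,w}\to0.
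\]
In particular, $-\partial_t^\alpha+a(t)\Delta$ is not a bijection of $\bH^{\alpha,2}_{p,q,w,0}(\bR^d_T)$ onto $L_{p,q,w}(\bR^d_T)$.

{\rm(ii)} Let $\alpha\in(0,2)$, and let $w_1,w_2$ be any weights. Suppose that $\|\Delta u\|_{p,q,w}\le N\|f\|_{p,q,w}$ for all $f\in C_0^\infty(\bR^d_T)$, where $u$ is the solution of $-\partial_t^\alpha u+\Delta u=f$ in the unweighted $L_2$ class. Then $w_1\in A_p^-$ and $w_2\in A_q^{\loc}$.
\end{theorem}

\begin{theorem}\label{size}
There is an absolute constant $N$ such that, for $\alpha=1+\beta\in(1,2)$,
\[
\max\big\{\cot^2(\pi\beta/4),\,N^{-1}2^{1/\beta}\big\}\le\Theta(\alpha)\le1+N(2-\alpha)\beta^{-2}2^{1/\beta}.
\]
\end{theorem}

\begin{remark}
The average of $a(t,\cdot)$ over a ball belongs to $\cA(\delta,\delta^{-2})$. So the assumption of \cite{DK21} implies ours with $\theta=\delta^{-2}$, which is always admissible for $\alpha\le1$. The assumption of \cite{DL} is the case $\theta=1$. For $\alpha=3/2$, for instance, Theorems \ref{main} and \ref{size} allow arbitrary measurable dependence on $t$ as long as the ellipticity ratio is less than $3+2\sqrt2$.

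Besides Muckenhoupt weights, one may take any nonincreasing $w_1$, such as $t^{-\mu}$ with $\mu>0$ or $e^{1/t}$. One may also take $w_2=e^{\mu|x|}$ or $(1+|x|)^\mu$ with any $\mu\in\bR$.
\end{remark}

\section{Estimates for the scalar equation}\label{sec3}

Put $\nu=\min\{\alpha,1\}$ and $\varrho(t)=\min\{|t|^{\nu-1},|t|^{-1-\nu}\}$. For a kernel $k$ on $\bR$ we write $k_h=h^{-1}k(\cdot/h)$. The function $\varrho$ is integrable and nonincreasing in $|t|$, and $\varrho(t/2)\le4\varrho(t)$. Hence $\varrho*\varrho\le N\varrho$.

We use the following classical facts; see \cite{GKMR}. In a sector around the positive axis, $E_{\alpha,\beta}(-z)=z^{-1}/\Gamma(\beta-\alpha)+O(|z|^{-2})$ as $|z|\to\infty$. Since $g'=t^{\alpha-2}E_{\alpha,\alpha-1}(-t^\alpha)$, this gives
\begin{equation}\label{g}
|g(t)|+t|g'(t)|\le N\min\{t^{\alpha-1},t^{-1-\alpha}\}\le N\varrho(t),\qquad t>0.
\end{equation}
Moreover, $g\ge0$ if $\alpha\le1$.

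\subsection{The Green function}

Let $m\in L_\infty(\bR)$. If $y$ and $f$ are locally bounded and vanish near $-\infty$, the equation $\partial_t^\alpha y+my=f$ means the Volterra equation $y=I^\alpha(f-my)$. Its unique solution is $y(t)=\int G_m(t,s)f(s)\,ds$, where $G_m(t,s)=0$ for $t\le s$. For a constant $\lambda>0$ we have $G_\lambda(t,s)=\lambda^{-1}g_h(t-s)$ with $h=\lambda^{-1/\alpha}$. With $\circ$ denoting composition of kernels,
\begin{equation}\label{res}
G_m=G_{\tilde m}+G_{\tilde m}\circ(\tilde m-m)G_m.
\end{equation}
Iterating \eqref{res} with a constant $\tilde m$ gives a convergent series for $G_m$. From this series,
\begin{equation}\label{sym}
G_m(t,s)=G_{m(-\cdot)}(-s,-t).
\end{equation}

\begin{lemma}\label{compact}
Let $\alpha\in(1,2)$. The infimum defining $\Theta(\alpha)$ is attained if it is finite. If $1\le m\le\theta<\Theta(\alpha)$, then for all $y\in L_\infty(\bR)$,
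\begin{equation}\label{infty}
\|y\|_\infty\le N(\alpha,\theta)\|y-g*((1-m)y)\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\theta_n\to\theta<\infty$, $1\le m_n\le\theta_n$, $\|y_n\|_\infty=1$, and $\|y_n-z_n\|_\infty\to0$, where $z_n=g*((1-m_n)y_n)$. The $z_n$ are bounded and equicontinuous because $g\in L_1$. After translations we may assume $|z_n(0)|\ge1/2$. Along a subsequence, $z_n\to y$ locally uniformly and $m_n\to m$ weakly$^*$, with $1\le m\le\theta$. Then $(1-m_n)y_n\to(1-m)y$ weakly$^*$, so $y$ is a bounded solution of \eqref{ode} with $y(0)\ne0$. Both assertions follow.
\end{proof}

\begin{proposition}\label{green}
If $\alpha\in(0,2)$ and $1\le m\le\theta<\Theta(\alpha)$, then
\[
|G_m(t,s)|\le N(\alpha,\theta)\varrho(t-s).
\]
\end{proposition}

\begin{proof}
Let $\alpha\le1$. The terms of the series obtained from \eqref{res} with $\tilde m=\theta$ are nonnegative and nonincreasing in $m$. Hence $0\le G_m\le G_1$, and \eqref{g} applies.

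Let $\alpha>1$. We may take $s=0$. Then $G=G_m(\cdot,0)$ satisfies $G=g+g*((1-m)G)$. Replacing $m$ by $1$ on $(\tau,\infty)$ makes $G$ bounded and does not change it on $(0,\tau)$. So \eqref{infty} gives $|G|\le N$ on $(0,\tau)$ for every $\tau$.

Put $S(R)=\sup_{t\ge R}|G(t)|$. For $R\ge1$, let $\eta=0$ for $t\le R/2$, $\eta=1$ for $t\ge R$, and let $\eta$ be linear in between. Then
\[
\eta G-g*((1-m)\eta G)=\eta g+\int_0^tg(t-s)(\eta(t)-\eta(s))(1-m(s))G(s)\,ds.
\]
The right-hand side vanishes for $t\le R/2$. For $t>R/2$, split the integral at $s=R/4$, and use \eqref{g} and $\int t|g|\,dt<\infty$. By \eqref{infty},
\[
S(R)\le NR^{-1-\alpha}\Big(1+\int_0^RS\Big)+NR^{-1}S(R/4).
\]
Inserting $S\le N$ gives $S(R)\le N(1+R)^{-1}$. Inserting this bound gives $S(R)\le N(1+R)^{-2}$, as required.
\end{proof}

At the critical value, stability fails in every $L_p$.

\begin{lemma}\label{null}
Let $\alpha\in(1,2)$, $\Theta(\alpha)<\infty$, and $p\in(1,\infty)$. There are a measurable $m:\bR\to[1,\Theta(\alpha)]$ and $y_n\in C_0^\infty(\bR)$ with $\|y_n\|_p=1$ and $\|\partial_t^\alpha y_n+my_n\|_p\to0$.
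\end{lemma}

\begin{proof}
By Lemma \ref{compact}, there is a bounded solution $y\ne0$ for some such $m$. Take $\eta\in C_0^\infty(\bR)$ equal to $1$ near $0$, and put $\eta^R=\eta(\cdot/R)$ and $y^R=g*((1-m)\eta^Ry)$. Then
\[
\partial_t^\alpha y^R+my^R=(1-m)(\eta^Ry-y^R).
\]
Since $y=g*((1-m)y)$, Minkowski's inequality gives
\[
\|\eta^Ry-y^R\|_p\le N\|y\|_\infty\int|g(s)|\,\|\eta^R-\eta^R(\cdot-s)\|_p\,ds\le N\|y\|_\infty R^{1/p-1}.
\]
This tends to zero as $R\to\infty$, while $\liminf\|y^R\|_p>0$. By Mikhlin's theorem, $g*L_p$ is the Bessel potential space $H_p^\alpha(\bR)$, and $\partial_t^\alpha$ maps it boundedly to $L_p$. As $C_0^\infty$ is dense in $H_p^\alpha$, it remains to approximate $y^R$ and normalize.
\end{proof}

\subsection{Estimates of \texorpdfstring{$\Theta(\alpha)$}{Theta}}

\begin{proof}[Proof of Theorem \ref{size}]
Write $\Theta=\Theta(\alpha)$. Suppose that $y\ne0$ is continuous, $0<\lambda\le m\le\theta\lambda$, $y$ and $m$ have a common period, and \eqref{ode} holds in the sense of Fourier series. Then $\Theta\le\theta$: dilate time so that $\lambda=1$, and compare the Fourier coefficients of $y$ and $g*((1-m)y)$. We use this observation in the first two steps.

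\emph{Step 1: $\Theta\le1+N\beta^{-2}2^{1/\beta}$.} For $s\ge0$, set
\[
\Psi(s)=\frac\beta{\Gamma(1-\beta)}\int_0^\infty\Big(\frac12-\frac{e^{-sr}}{1+e^{-r}}\Big)r^{-1-\beta}\,dr.
\]
This function is continuous, increasing, and concave, and $\Psi(s)+\Psi(s+1)=s^\beta$. In particular $0<\Psi'(s)\le\beta s^{\beta-1}$. With $L=\Psi(1)$ we have $\Psi(0)=-L$ and
\[
0<1-2L=\Psi(2)-\Psi(1)\le\min\{2L,\beta\}.
\]
Thus $\max\{1/4,(1-\beta)/2\}\le L<1/2$, which implies $L^{-1/\beta}\le4\cdot2^{1/\beta}$.

Let $k=-\Psi$ on $[0,1]$ and $k(t+1)=-k(t)$. Then $k$ is continuous, $|k|\le L$, and $k(t)\ge L-|t|^\beta$ for $|t|\le1$. For $\mu=i\pi n$ with $n$ odd,
\begin{equation}\label{four}
\int_0^1k(t)e^{-\mu t}\,dt=-\frac\beta{\Gamma(1-\beta)}\int_0^\infty\frac{r^{-\beta}\,dr}{\mu(r+\mu)}=-\Gamma(\alpha)\mu^{-\alpha}.
\end{equation}
Define
\[
\rho=\Big(\frac L{1+\beta}\Big)^{1/\beta},\qquad\ell=L-\rho^\beta=\frac{\beta L}{1+\beta},\qquad A=\frac{3L}\ell,\qquad\varepsilon=\frac{\ell^2}{6L^2}.
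\]
Let $m_0$ be $1$-periodic and equal to $\varepsilon+\rho^{-1}\chi_{(0,\rho)}$ on $(0,1)$, and put
\[
Sy(t)=\int_0^1k(t-s)m_0(s)y(s)\,ds.
\]
Consider the closed convex set of $y\in C[0,1]$ such that $y\ge0$ on $[0,\rho]$, $(y)_{(0,\rho)}=1$, and $|y|\le A$. For such $y$,
\[
Sy\ge\ell-\varepsilon AL=\ell/2\ \text{ on }[0,\rho],\qquad|Sy|\le L(1+\varepsilon A)\le3L/2.
\]
So $y\mapsto Sy/(Sy)_{(0,\rho)}$ is a continuous compact map of this set into itself. By Schauder's theorem, $Sy=\lambda y$ for some $y\ne0$ and $\lambda>0$. Extend $y$ by $y(t+1)=-y(t)$. By \eqref{four}, it solves \eqref{ode} with $m=\Gamma(\alpha)m_0/\lambda$. Therefore
\[
\Theta\le1+(\varepsilon\rho)^{-1}\le1+96e\,\beta^{-2}2^{1/\beta}.
\]

\emph{Step 2: $\alpha$ close to $2$.} Let $\varepsilon=\pi(2-\alpha)/2$ be small, $\kappa=\tan\varepsilon/(3^\alpha-1)$, and
\[
y=\sin t+\kappa(\cos3t-\cos t)=(1-2\kappa\sin2t)\sin t.
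\]
The function
\[
-\partial_t^\alpha y=\sin(t-\varepsilon)+\kappa\big(3^\alpha\cos(3t-\varepsilon)-\cos(t-\varepsilon)\big)
\]
vanishes on $\pi\bZ$ and differs from $\sin t$ by $O(\varepsilon)$ in $C^1$. Hence it equals $(1+O(\varepsilon))y$, and $\Theta\le1+N(2-\alpha)$. Together with Step 1, this proves the upper bound.

\emph{Step 3: $\Theta\ge\cot^2(\pi\beta/4)$.} For $\lambda>0$ we have $|(i\tau)^\alpha+\lambda|\ge\lambda\cos(\pi\beta/2)$. Take $\lambda=(\Theta+1)/2$. If $1\le m\le\Theta$, Plancherel's theorem gives
\[
\|\partial_t^\alpha y+my\|_2\ge\tfrac12\big((\Theta+1)\cos(\pi\beta/2)-(\Theta-1)\big)\|y\|_2.
\]
By Lemma \ref{null}, the factor on the right is not positive. This is the claim. In particular $\Theta\ge\beta^{-2}$.

\emph{Step 4: $\Theta\ge N^{-1}2^{1/\beta}$.} Let $y\ne0$ be a bounded solution with $1\le m\le\Theta$. The probability density $e_\gamma(t)=t^{\gamma-1}e^{-t}\chi_{t>0}/\Gamma(\gamma)$ has Fourier transform $(1+i\tau)^{-\gamma}$. Write $1-(1-x)^\beta=\sum_{n\ge1}c_nx^n$, where $c_1=\beta$ and $c_n\downarrow0$. The measure
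\[
\mu=c_1\delta_0+\sum_{n\ge1}(c_{n+1}-c_n)e_n
\]
has total variation at most $2\beta$. Taking $x=(1+i\tau)^{-1}$, we find that its Fourier transform is $i\tau-(i\tau)^\alpha(1+i\tau)^{-\beta}$.

Since $g(0)=0$ and $g'\in L_1$, we can define $z=e_{1-\beta}*(g+g')*((1-m)y)$. Comparing the Fourier transforms of the kernels, we obtain
\[
y=e_\beta*z,\qquad z'=-my+\mu*z.
\]
Normalize so that $\sup z=\|z\|_\infty=1$. Then $|y|\le1$ and $|z'|\le A:=\Theta+2$. Put
\[
J=\int e_\beta(s)(2-As)_+\,ds\ge\frac{2e^{-2/A}(2/A)^\beta}{\Gamma(2+\beta)}.
\]
We claim that $J\le1+2\beta$. Otherwise let $2\varepsilon=J-1-2\beta>0$. If $z(t)>1-\varepsilon$, then $z(t-s)\ge-1-\varepsilon+(2-As)_+$ for $s>0$, and so $y(t)\ge2\beta+\varepsilon$. Thus $z'\le-\varepsilon$ a.e.\ on the nonempty open set $\{z>1-\varepsilon\}$. Going backward in time from a point of this set, we see that $z$ is unbounded, a contradiction.

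Since $A\ge\beta^{-2}$ and $\Gamma(2+\beta)\le1+\beta$, the claim yields $(A/2)^\beta\ge2e^{-5\beta}$. As $\Theta\ge A/3$, the proof is complete.
\end{proof}

\section{Mean oscillation estimates for coefficients depending only on time}\label{sec4}

In this section $\bar a\in\cA(\delta,\theta)$ with $\theta<\Theta(\alpha)$, and constants may depend on $d,\delta,\alpha,\theta$. For $\xi\ne0$, put $m_\xi(t)=\bar a^{ij}(t)\xi_i\xi_j$ and $G^\xi=G_{m_\xi}$. The number $\lambda=\inf m_\xi$ is comparable to $|\xi|^2$, and $\lambda\le m_\xi\le\theta\lambda$. Hence, for every multi-index $\gamma$,
\begin{equation}\label{symbol}
|D_\xi^\gamma G^\xi(t,s)|\le N(\gamma)|\xi|^{-2-|\gamma|}\varrho_h(t-s),\qquad h=|\xi|^{-2/\alpha}.
\end{equation}
For $\gamma=0$ this is Proposition \ref{green} after a dilation. The other cases follow by induction from $\varrho*\varrho\le N\varrho$ and the identity $D_{\xi_i}G^\xi=-G^\xi\circ(D_{\xi_i}m_\xi)G^\xi$, which is a consequence of \eqref{res}.

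Using the Fourier transform in $x$, define
\[
\widehat{\cT f}(t,\xi)=\xi\otimes\xi\int_{-\infty}^tG^\xi(t,s)\hat f(s,\xi)\,ds.
\]
By \eqref{symbol}, $\cT$ is bounded on $L_2(\bR^{d+1})$. If $u\in\cD$ and $-\partial_t^\alpha u+\bar a^{ij}D_{ij}u=f$ for $t<t_0\le T$, then $D^2u=\cT(f\chi_{t<t_0})$ for $t<t_0$.

\begin{proposition}\label{far}
Let $Q=Q_r(t_0,x_0)$ and $R\ge2r$. If $f\in L_2(\bR^{d+1})$ vanishes on $Q_R(t_0,x_0)$, then
\[
\osc(\cT f;Q)\le N(r/R)^{1/3}\inf_Q\cM f.
\]
\end{proposition}

\begin{proof}
Write $\mathsf m=\inf_Q\cM f$. For nonnegative, radially nonincreasing functions $k$ on $\bR$ and $\phi$ on $\bR^d$,
\begin{equation}\label{avg}
(k*_t\phi*_x|f|)_Q\le N\|k\|_1\|\phi\|_1\,\mathsf m.
\end{equation}
Indeed, it suffices to consider normalized indicators of centered balls. The convolution of the normalized indicators of two balls $B,B'\subset\bR^n$ is at most $2^n$ times the normalized indicator of $B+B'$, and \eqref{avg} follows.

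Take $\varphi\in C_0^\infty(\bR^d\setminus\{0\})$ with $\sum_{j\in\bZ}\varphi(2^{-j}\xi)=1$. Define $\cT_j$ by inserting the factor $\varphi(2^{-j}\xi)$ in the definition of $\cT$, so that $\cT f=\sum_j\cT_jf$ in $L_2$. Fix $j$, and put $h=2^{-2j/\alpha}$ and $\phi_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. By \eqref{symbol} and integration by parts in $\xi$,
\begin{equation}\label{ker}
|\cT_jf(t,x)|\le N\int_{-\infty}^t\int_{\bR^d}\varrho_h(t-s)\phi_j(x-y)|f(s,y)|\,dy\,ds.
\end{equation}
By \eqref{res} with $\tilde m=4^j$, we also have $\cT_jf=g_h*_tF_j$, where
\[
\hat F_j(t,\xi)=\varphi(2^{-j}\xi)4^{-j}\xi\otimes\xi\Big(\hat f(t,\xi)+(4^j-m_\xi(t))\int G^\xi(t,s)\hat f(s,\xi)\,ds\Big).
\]
In the same way as \eqref{ker},
\[
|F_j|+2^{-j}|DF_j|\le N\phi_j*_x|f|+N\varrho_h*_t\phi_j*_x|f|.
\]
The class of kernels $k$ in \eqref{avg} is closed under convolution. Hence, for such $k$,
\begin{equation}\label{Fj}
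\big(k*_t(|F_j|+2^{-j}|DF_j|)\big)_Q\le N\|k\|_1\,\mathsf m.
\end{equation}

\emph{Case 1: $2^jR\ge1$.} Let $(t,x)\in Q$, $s<t$, and $(s,y)\notin Q_R(t_0,x_0)$. Then $t-s\ge H:=R^{2/\alpha}/2$ or $|x-y|\ge R/2$. The kernel in \eqref{ker} may therefore be replaced by
\[
\min\{\varrho_h,\varrho_h(H)\}\otimes\phi_j+\varrho_h\otimes\min\{\phi_j,\phi_j(Re_1/2)\},
\]
where $e_1$ is a unit vector. Its $L_1$ norm is at most $N(h/H)^\nu+N(2^jR)^{-1}$. Since $2\nu/\alpha>1$, \eqref{avg} gives
\[
(|\cT_jf|)_Q\le N(2^jR)^{-1}\mathsf m.
\]

\emph{Case 2: $2^jr\le1$.} Put $\varepsilon=r^{2/\alpha}/h\le1$. By a smooth cutoff at scale $\varepsilon$ and \eqref{g}, we write $g=g^{(1)}+g^{(2)}$, where
\[
|g^{(1)}|\le N\varrho\,\chi_{|t|<2\varepsilon},\qquad|g^{(2)}|\le N\varrho,\qquad|\partial_tg^{(2)}(t)|\le N\frac{\varrho(|t|+\varepsilon)}{|t|+\varepsilon}.
\]
These majorants have $L_1$ norms at most $N\varepsilon^\nu$, $N$, and $N\varepsilon^{\nu/2-1}$, respectively. By \eqref{Fj}, $(|g^{(1)}_h*_tF_j|)_Q\le N\varepsilon^\nu\mathsf m$. For $V=g^{(2)}_h*_tF_j$, the Poincar\'e inequality and \eqref{Fj} give
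\[
\osc(V;Q)\le N\big(r^{2/\alpha}|\partial_tV|+r|DV|\big)_Q\le N(\varepsilon^{\nu/2}+2^jr)\mathsf m.
\]
As $\nu/\alpha>1/2$, we conclude that $\osc(\cT_jf;Q)\le N(2^jr)^{1/2}\mathsf m$.

Now use Case 2 when $2^jr\le(r/R)^{2/3}$ and Case 1 otherwise, and sum over $j$.
\end{proof}

Consider a box $P_0=J\times C$, where $C$ is a cube of side $\ell$ and $J$ is an interval of length $\ell^{2/\alpha}$. Its dyadic boxes of generation $i\ge0$ are obtained by cutting $J$ into $2^{\lfloor2i/\alpha\rfloor}$ equal intervals and $C$ into $2^{id}$ equal cubes. Each such box $P$ lies in a cylinder $Q_P$ with the same top time and with radius $2\sqrt d\,2^{-i}\ell$. Since $|Q_P|\le N|P|$, we have $\osc(V;P)\le N\osc(V;Q_P)$.

The next lemma is a known form of the Fefferman--Stein inequality. We recall the stopping time proof; cf.\ Lerner \cite{Le}.

\begin{lemma}\label{dyadic}
Let $V\in L_1(P_0)$, and suppose that $\osc(V;P)\le\inf_PS$ for every dyadic box $P\subset P_0$. Then, for all $\psi\ge0$,
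\[
\int_{P_0}|V-(V)_{P_0}|\psi\le N\int_{P_0}S\,\cM\psi.
\]
\end{lemma}

\begin{proof}
Given $P$, select the maximal dyadic boxes $P'\subset P$ with $(|V-(V)_P|)_{P'}>2\osc(V;P)$. The part $E_P$ of $P$ that they do not cover has measure at least $|P|/2$. We have $|V-(V)_P|\le2\osc(V;P)$ a.e.\ on $E_P$, and $|(V)_{P'}-(V)_P|\le N\osc(V;P)$. Start from $P_0$ and repeat the selection in each selected box. This gives a family with disjoint sets $E_P$ and
\[
|V-(V)_{P_0}|\le N\sum_P\osc(V;P)\chi_P\quad\text{a.e.}
\]
The integral in question is thus at most $N\sum_P|E_P|\inf_PS\,\inf_P\cM\psi$.
\end{proof}

\begin{proposition}\label{Lp}
For $p_0\in(1,\infty)$ and $f\in L_2\cap L_{p_0}(\bR^{d+1})$, we have $\|\cT f\|_{p_0}\le N(p_0)\|f\|_{p_0}$.
\end{proposition}

\begin{proof}
For $Q=Q_r(t_0,x_0)$, split $f$ into its parts inside and outside $Q_{2r}(t_0,x_0)$. The $L_2$ bound and Proposition \ref{far} give $\osc(\cT f;Q)\le N\inf_Q(\cM|f|^2)^{1/2}$. Apply Lemma \ref{dyadic} and let $P_0$ increase to $\bR^{d+1}$. As $(\cT f)_{P_0}\to0$, we get
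\[
\int|\cT f|\psi\le N\int(\cM|f|^2)^{1/2}\cM\psi.
\]
This proves the assertion for $p_0>2$. By \eqref{sym}, the adjoint of each entry of $\cT$ is, after time reversal, the corresponding entry for $\bar a(-\cdot)\in\cA(\delta,\theta)$. The case $p_0<2$ follows by duality.
\end{proof}

\section{Weighted mixed-norm estimates}\label{sec5}

This section is devoted to Theorem \ref{main}. Unless indicated otherwise, $N$ depends only on $d,\delta,\alpha,\theta,p,q,K_1$, and $N_\kappa$ may also depend on $\kappa$.

We need two published facts about the weights. The first is from \cite[Section 1]{Ry}. The restriction of $w_2$ to any unit cube extends to a weight on $\bR^d$ with $A_q$ constant at most $N$, and $\int_{B_R}w_2$ grows at most exponentially in $R$. Also, the class $A_q^{\loc}$ does not change if the bound $1$ on the side length is replaced by another positive number.

The second is Sawyer's theorem together with the openness of $A_p^-$. There is $p_*=p_*(p,K_1)>1$ such that, for $1\le p_2\le p_*$ and functions $F$ on $(0,T)$ extended by zero,
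\begin{equation}\label{sawyer}
\begin{aligned}
\|(M^-|F|^{p_2})^{1/p_2}\|_{L_p((0,T),w_1)}&\le N\|F\|_{L_p((0,T),w_1)},\\
\|M^+F\|_{L_{p'}((0,T),\sigma_1)}&\le N\|F\|_{L_{p'}((0,T),\sigma_1)}.
\end{aligned}
\end{equation}
For weights on $(0,\infty)$ this is proved, with uniform constants, in \cite[Section 2]{CK}. To pass to $(0,T)$, use the weights equal to $\min\{\max\{w_1,1/n\},n\}$ on $(0,T)$ and to $1/n$ on $[T,\infty)$. Their $A_p^-$ constants are at most $2^pK_1$. Let $n\to\infty$ for bounded $F$ with compact support in $(0,T)$, and then use monotone convergence.

The following lemma is a variant of the one-sided sharp function theorem of Mart\'in-Reyes and de la Torre \cite{MT}.

\begin{lemma}\label{onesided}
Let $U\ge0$ be integrable and supported in $[0,T]$, and let $U^\#(t)=\sup_{h>0}\osc(U;(t-h,t))$. Then
\[
\|U\|_{L_p((0,T),w_1)}\le N\|U^\#\|_{L_p((0,T),w_1)}.
\]
\end{lemma}

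\begin{proof}
We first show that, for every bounded interval $J$,
\begin{equation}\label{chain}
\int_J|U-(U)_J|\le N\int_JU^\#.
\end{equation}
By an affine change of variable, let $J=(0,1)$. Put $J_k=(1-2^{-k},1-2^{-k-1})$ for $k\ge0$. If $t\in J_{k+2}$, the interval $(1-2^{-k},t)$ contains $J_k\cup J_{k+1}$ and has comparable length. Hence
\[
\osc(U;J_k)+|(U)_{J_k}-(U)_{J_{k+1}}|\le N(U^\#)_{J_{k+2}}.
\]
It follows that
\[
\int_J|U-(U)_{J_0}|\le N\sum_k2^{-k}\sum_{i\le k}(U^\#)_{J_{i+2}}\le N\int_JU^\#,
\]
which gives \eqref{chain}.

Let $\psi\ge0$ be bounded with compact support in $(0,T)$, and put $\Omega_n=\{M^+\psi>2^n\}$ for $n\in\bZ$. By the rising sun lemma, $\psi$ has average $2^n$ on each component of the bounded open set $\Omega_n$. Let $\psi_n=2^n$ on $\Omega_n$ and $\psi_n=\psi$ elsewhere. Then $0\le\psi_n\le2^n$ a.e., and $\psi_n=\psi$ for large $n$. The difference $\psi_{n+1}-\psi_n$ vanishes outside $\Omega_n$ and has mean zero on each of its components. By \eqref{chain},
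\[
\int U\psi=\sum_n\int U(\psi_{n+1}-\psi_n)\le N\sum_n2^n\int_{\Omega_n}U^\#\le N\int U^\#M^+\psi.
\]
The last integrand vanishes outside $(0,T)$. The lemma now follows from H\"older's inequality, \eqref{sawyer}, and duality.
\end{proof}

Next we localize in $x$. Let $\zeta_n=\zeta(\cdot-n/2)$, $n\in\bZ^d$, be a partition of unity with $\zeta\in C_0^\infty((0,1)^d)$. Let $w^n$ be the $A_q$ extension of $w_2$ from the cube $n/2+(0,1)^d$. Denote by $Y$ the space of families $F=(F_n)$ of functions on $\bR^d$ with the norm
\[
\|F\|_Y=\Big(\sum_n\int_{\bR^d}|F_n|^qw^n\,dx\Big)^{1/q}.
\]
Operators act on families componentwise.

By the openness of $A_q$, we can fix $1<p_0<p_1<p_2\le p_*$, depending only on $d,p,q,K_1$, such that $p_1<q$ and $[w^n]_{A_{q/p_1}}\le N$. We use Muckenhoupt's theorem for $M_x$ and the Fefferman--Stein vector-valued maximal inequality \cite{FS} for $M_t$. They show that $M_x$ is bounded on $Y$, that $F\mapsto(\cM|F|^{p_1})^{1/p_1}$ is bounded on $L_{p_2}(\bR;Y)$, and that $\cM$ is bounded on the dual of $L_{p_2}(\bR;Y)$. For a $Y$-valued function $F$ of $t$, put
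\[
\cN F=(M^-\|F\|_Y^{p_2})^{1/p_2}.
\]

\begin{lemma}\label{slab}
Let Assumption \ref{ass} $(\gamma_0,\theta)$ hold. For $u\in\cD$, set
\[
v=(\zeta_nu)_n,\qquad F=-\partial_t^\alpha v+a^{ij}D_{ij}v.
\]
Let $\kappa\in(0,1/2)$, $h_0=(\kappa R_0/(2\sqrt d))^{2/\alpha}$, $\mu=1/p_0-1/p_1$, and
\[
\Lambda=N_\kappa\cN F+(N\kappa^{1/6}+N_\kappa\gamma_0^\mu)\cN(D^2v),
\]
with suitable constants $N$ and $N_\kappa$. Then for each $J=(t_0-h,t_0)$ with $t_0\le T$ and $h\le h_0$, there is $V\in Y$ such that
\begin{equation}\label{slabest}
\fint_J\|D^2v(t)-V\|_Y\,dt\le\Lambda(t_0),\qquad\|V\|_Y\le N\Lambda(t_0)+Nh^{-\alpha}\cN v(t_0).
\end{equation}
\end{lemma}

\begin{proof}
Partition $\bR^d$ into cubes $C$ of side $\ell=h^{\alpha/2}$, and let $V_n=(D^2v_n)_{J\times C}$ on $C$. Put
\[
J^*=\big(t_0-h-(2\sqrt d/\kappa)^{2/\alpha}h,\,t_0\big),\qquad J_l=(t_0-2^{l+1}h,t_0)\quad(l\ge0),\qquad J_{-1}=\emptyset,
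\]
\[
E=(|F|+\gamma_0^\mu|D^2v|)\chi_{J^*},\qquad W^l=(|F|+|D^2v|)\chi_{J_l\setminus J_{l-1}}.
\]

Fix $n$ and a dyadic box $P$ of some $J\times C$. Write $Q_P=Q_r(t_1,x_1)$, $R=r/\kappa$, and $Q^*=Q_R(t_1,x_1)$. Then $R\le R_0$ and $Q^*\subset J^*\times\bR^d$. Let $\bar a$ correspond to $Q^*$ as in Assumption \ref{ass}, and let $\cT$ be the associated operator. For $t<t_0$ we have $D^2v_n=\cT\tilde f$, where
\[
\tilde f=\big(F_n+(\bar a^{ij}-a^{ij})D_{ij}v_n\big)\chi_{t<t_0}.
\]
By Proposition \ref{Lp} and H\"older's inequality,
\[
\osc(\cT(\tilde f\chi_{Q^*});P)\le N_\kappa(|\tilde f|^{p_0})_{Q^*}^{1/p_0}\le N_\kappa\inf_P(\cM E_n^{p_1})^{1/p_1}.
\]
The remainder is the finite sum of the functions $f^l=\tilde f(1-\chi_{Q^*})\chi_{J_l\setminus J_{l-1}}$, and $|f^l|\le NW^l_n$. Each $f^l$ vanishes on $Q^*$. If $l\ge1$, it also vanishes on the cylinder with top center $(t_1,x_1)$ and radius $(2^{l-1}h)^{\alpha/2}$. So Proposition \ref{far} applies with a ratio of radii at most $\min\{\kappa,N2^{-l\alpha/2}\}$, and
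\[
\osc(\cT f^l;P)\le N\kappa^{1/6}2^{-l\alpha/12}\inf_P\cM W^l_n.
\]
Altogether $\osc(D^2v_n;P)\le\inf_PS_n$, where
\[
S=N_\kappa(\cM E^{p_1})^{1/p_1}+N\kappa^{1/6}\sum_{l\ge0}2^{-l\alpha/12}\cM W^l
\]
does not depend on $P$. Apply Lemma \ref{dyadic} in each $J\times C$, sum over $C$ and $n$, and use the boundedness of $\cM$ on the dual space. This gives
\[
\|D^2v-V\|_{L_{p_2}(J;Y)}\le N\|S\|_{L_{p_2}(J;Y)}.
\]

The maximal inequality in $L_{p_2}(\bR;Y)$ bounds the norms of $(\cM E^{p_1})^{1/p_1}$ and $\cM W^0$ by
\[
N_\kappa h^{1/p_2}\big(\cN F+\gamma_0^\mu\cN(D^2v)\big)(t_0)\quad\text{and}\quad Nh^{1/p_2}\big(\cN F+\cN(D^2v)\big)(t_0),
\]
respectively. Let $l\ge1$ and $t\in J$. An interval that contains $t$ and meets $J_l\setminus J_{l-1}$ has length at least $|J_l|/4$. Hence $\cM W^l(t,\cdot)\le4M_x\big(\fint_{J_l}W^l\,ds\big)$, and
\[
\|\cM W^l(t,\cdot)\|_Y\le N\big(\cN F+\cN(D^2v)\big)(t_0).
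\]
These bounds prove the first inequality in \eqref{slabest}.

For the second, take $\psi\in C_0^\infty(C)$ with $\int\psi=1$ and $|D^i\psi|\le N\ell^{-d-i}$ for $i\le2$. On $C$,
\[
V_n=\fint_J\int\big(\psi\,(V_n-D^2v_n)+v_nD^2\psi\big)\,dx\,dt.
\]
Thus $|V|\le NM_x\big(\fint_J(|D^2v-V|+h^{-\alpha}|v|)\,dt\big)$, and we take the norm in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the estimate with a lower-order term.} By density, it suffices to prove \eqref{est} for $u\in\cD$. We keep the notation of Lemma \ref{slab}, and put
\[
U(t)=\|D^2v(t)\|_Y\chi_{t\le T},\qquad\Lambda_1=\Lambda+h_0^{-\alpha}\cN v.
\]
Let $t_0\le T$. If $h\le h_0$, then $\osc(U;(t_0-h,t_0))\le2\Lambda(t_0)$ by \eqref{slabest}. The same lemma with $h=h_0$ gives $(U)_{(s-h_0,s)}\le N\Lambda_1(s)$ for all $s\le T$. So for $h>h_0$, by Fubini's theorem,
\[
(U)_{(t_0-h,t_0)}\le(U)_{(t_0-h_0,t_0)}+\fint_{t_0-h}^{t_0}(U)_{(s-h_0,s)}\,ds\le N(\Lambda_1+M^-\Lambda_1)(t_0).
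\]
Hence $U^\#\le N(\Lambda_1+M^-\Lambda_1)$ on $(0,T)$. Write $\|\cdot\|$ for the norm of $L_p((0,T),w_1;Y)$. Lemma \ref{onesided} and \eqref{sawyer} yield
\[
\|D^2v\|\le N_\kappa\|F\|+(N\kappa^{1/6}+N_\kappa\gamma_0^\mu)\|D^2v\|+Nh_0^{-\alpha}\|v\|.
\]
All these norms are finite. We choose first $\kappa$ and then $\gamma_0$ so that the factor in parentheses is at most $1/2$, and absorb that term.

From now on, $N$ may also depend on $K_0$ and $R_0$. By the bounded overlap of the $\zeta_n$,
\[
\|D^iu\|_{p,q,w}\le N\|D^iv\|\quad(i\le2),\qquad\|F\|+\|v\|\le N\big\||f|+|Du|+|u|\big\|_{p,q,w}.
\]
The pointwise inequality $|Dv|\le N\varepsilon M_x(D^2v)+N\varepsilon^{-1}M_xv$ allows us to absorb the first derivatives. Using also the equation, we obtain
\begin{equation}\label{lower}
\|\partial_t^\alpha u\|_{p,q,w}+\|Du\|_{p,q,w}+\|D^2u\|_{p,q,w}\le N\|f\|_{p,q,w}+N\|u\|_{p,q,w}.
\end{equation}

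\emph{Step 2: removal of the last term.} Multiplying $w_1$ by a nonincreasing function does not increase its $A_p^-$ constant. So \eqref{lower} holds, with the same $N$, for $\tilde w=e^{-p\lambda t}w$ and every $\lambda>0$. The kernel $t^{\alpha-1}e^{-\lambda t}$ has a nonincreasing majorant on $(0,\infty)$ with integral $N\lambda^{-\alpha}$. Since $u=I^\alpha\partial_t^\alpha u$, it follows that
\[
e^{-\lambda t}\|u(t)\|_{L_q(w_2)}\le N\lambda^{-\alpha}M^-\big(e^{-\lambda\,\cdot}\|\partial_t^\alpha u\|_{L_q(w_2)}\big)(t).
\]
By \eqref{sawyer}, $\|u\|_{p,q,\tilde w}\le N\lambda^{-\alpha}\|\partial_t^\alpha u\|_{p,q,\tilde w}$. A large $\lambda$ now gives \eqref{est} for $\tilde w$. It then holds for $w$ with an additional factor $e^{\lambda T}$.

\emph{Step 3: solvability.} For $\tau\in[0,1]$, the coefficients $\tau a^{ij}+(1-\tau)\delta^{ij}$, $\tau b^i$, and $\tau c$ satisfy \eqref{ell} and Assumption \ref{ass} with the same constants. By the method of continuity, it suffices to solve $-\partial_t^\alpha u+\Delta u=f$. By \eqref{est} and density, we may take $f\in C_0^\infty(\bR^d_T)$. Set
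\begin{equation}\label{formula}
\hat u(t,\xi)=-\int_0^ts^{\alpha-1}E_{\alpha,\alpha}(-s^\alpha\,\xi\cdot\xi)\hat f(t-s,\xi)\,ds.
\end{equation}
For complex $\xi$ with $|\operatorname{Im}\xi|\le A$ and $s\le T$, the numbers $s^\alpha\xi\cdot\xi$ lie in the union of a compact set and a narrow sector around the positive axis. There $E_{\alpha,\alpha}(-z)$ is bounded. Shifting the contour in the inversion formula, we see that $u$ is smooth and that all its derivatives are $O(e^{-A|x|})$ for every $A$. Also, $u$ vanishes near $t=0$. Since $\int_{B_R}w_2$ grows at most exponentially, spatial cutoffs of $u$ converge to $u$ in $\bH^{\alpha,2}_{p,q,w,0}(\bR^d_T)$. This is the required solution.
\end{proof}

\section{Necessity of the assumptions}\label{sec6}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm(i)}]
By Theorem \ref{size}, $\Theta(\alpha)<\infty$. Take $m$ and $y_n$ from Lemma \ref{null}, and put $r_n=\partial_t^\alpha y_n+my_n$. The function $r_n$ is bounded, vanishes near $-\infty$, and is $O(t^{-1-\alpha})$ as $t\to\infty$.

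Choose disjoint open intervals $J_n\subset(0,T)$ and Lebesgue points $t_n\in J_n$ of $w_1$ with $w_1(t_n)>0$. Fix a nonzero $\zeta\in C_0^\infty(\bR^d)$. For $h>0$, let
\[
s=\frac{t-t_n}h,\qquad e(x)=\zeta(x)\exp(ih^{-\alpha/2}x_1),\qquad u(t,x)=y_n(s)e(x).
\]
If $h$ is small, $u$ is supported in $J_n\times\bR^d$. If $a(t)=m(s)$ on $J_n$, then, whatever the values of $a$ elsewhere,
\[
h^\alpha\big(-\partial_t^\alpha u+a(t)\Delta u\big)=-r_n(s)e(x)+\mathcal E_1,\qquad h^\alpha D_{11}u=-y_n(s)e(x)+\mathcal E_2,
\]
where $|\mathcal E_i|\le Nh^{\alpha/2}|y_n(s)|\chi_{\operatorname{supp}\zeta}$.

For $\phi=y_n$ and $\phi=r_n$, the function $|\phi|^p$ has an integrable, radially nonincreasing majorant and vanishes near $-\infty$. As $t_n$ is a Lebesgue point and $w_1$ is integrable away from $0$,
\[
h^{-1}\int_0^T|\phi(s)|^pw_1(t)\,dt\to w_1(t_n)\|\phi\|_p^p\quad\text{as }h\to0.
\]
We can therefore fix $h=h_n$ so small that
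\[
\|-\partial_t^\alpha u+a\Delta u\|_{p,q,w}\le(\|r_n\|_p+1/n)\|D_{11}u\|_{p,q,w}.
\]
Define $a(t)=m((t-t_n)/h_n)$ on $J_n$, and $a=1$ outside $\bigcup_nJ_n$. Let $u_n$ be the real or the imaginary part of $u$, whichever has the larger $\|D^2\cdot\|_{p,q,w}$, and normalize it. This is the desired sequence. The last assertion follows from the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm(ii)}]
The solution is given by \eqref{formula}. So $\Delta u=K*f$, where
\[
K(t,x)=t^{-1-\alpha d/2}K(1,t^{-\alpha/2}x),\qquad\hat K(1,\xi)=|\xi|^2E_{\alpha,\alpha}(-|\xi|^2).
\]
By \eqref{symbol}, $|D^\gamma\hat K(1,\xi)|\le N|\xi|^{-|\gamma|}$ for all $\gamma$. Hence the real radial distribution $K(1,\cdot)$ is smooth away from the origin. Its Fourier transform is bounded and not constant, so it is not a polynomial. Thus $K(1,x^*)\ne0$ for some $x^*\ne0$. Fix $0<\varepsilon<\min\{1,|x^*|\}/4$ such that $K$ has one sign and is bounded away from zero for $|t-1|\le2\varepsilon$ and $|x\pm x^*|\le2\varepsilon$.

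Let $h\le T$, let $J\subset(0,T)$ be an interval of length at most $\varepsilon h$, and let $B$ be a ball of radius $\varepsilon h^{\alpha/2}$. Put
\[
J'=(0,T)\cap\big(J+[(1-\varepsilon)h,h]\big),\qquad B'=B+h^{\alpha/2}x^*.
\]
We may assume that $J'$ is not empty. Take $f=\phi(t)\psi(x)$ with nonnegative $\phi\in C_0^\infty(J)$ and $\psi\in C_0^\infty(B)$. Then
\[
|\Delta u|\ge\frac1{Nh|B|}\int\phi\int\psi\quad\text{on }J'\times B'.
\]
Insert this in the assumed estimate and optimize over $\phi$ and $\psi$. With $w_1(J)=\int_Jw_1$ and similar notation for the other weights, we get
\[
\mathfrak a(J,h)\,\frac{w_2(B')^{1/q}\sigma_2(B)^{1/q'}}{|B|}\le N,\qquad\text{where}\quad\mathfrak a(J,h)=\frac{w_1(J')^{1/p}\sigma_1(J)^{1/p'}}h.
\]
The same holds with $B$ and $B'$ interchanged. Multiplying the two inequalities gives
\begin{equation}\label{ab}
\mathfrak a(J,h)^2\,\mathfrak b(B)\,\mathfrak b(B')\le N,\qquad\text{where}\quad\mathfrak b(B)=(w_2)_B^{1/q}(\sigma_2)_B^{1/q'}\ge1.
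\end{equation}

Choose $L$ such that $\{L^{-1}\le w_1\le L\}$ has positive measure, and let $t^*\in(0,T)$ be a density point of this set. For $J=(t^*,t^*+\varepsilon h)$ and all small $h$, the quantity $\mathfrak a(J,h)$ is bounded below by a positive constant. By \eqref{ab}, $\mathfrak b$ is bounded on all sufficiently small balls. Hence $w_2\in A_q^{\loc}$.

By \eqref{ab}, we also have $\mathfrak a(J,h)\le N$ in all cases. For $\phi\ge0$ on $(0,T)$, extended by zero, put
\[
A_h\phi(t)=h^{-1}\int_{(1-\varepsilon)h}^h\phi(t-s)\,ds.
\]
Partition $(0,T)$ into consecutive intervals $J_i$ of length $\varepsilon h$, the last one possibly shorter. Then $A_h\phi\le h^{-1}\sum_i\chi_{J_i'}\int_{J_i}\phi$ on $(0,T)$, and the $J_i'$ have bounded overlap. By H\"older's inequality, the operators $A_h$, $h\le T$, are uniformly bounded on $L_p((0,T),w_1)$. So are the operators
\[
\phi\mapsto\fint_{t-h}^t\phi=\sum_{n\ge0}(1-\varepsilon)^nA_{(1-\varepsilon)^nh}\phi(t).
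\]
Given $0<r<s<t<T$, apply this with $h=t-r$ and $\phi=\min\{\sigma_1,k\}\chi_{(r,s)}$. Since $\phi^pw_1\le\phi$, we obtain
\[
w_1((s,t))\Big(\int\phi\Big)^{p-1}\le N(t-r)^p.
\]
Letting $k\to\infty$ shows that $w_1\in A_p^-$.
\end{proof}

\end{document}
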